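\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{sketch}{\begin{proof}[Proof sketch]}{\end{proof}}
\newcommand\para[1]{\medskip\noindent\textbf{#1.}}
\newcommand\R{\mathbb R}
\newcommand\B{\mathcal B}
\newcommand\eps{\varepsilon}
\newcommand\zin{z^{\mathrm{in}}}
\newcommand\Xf{X_{\mathrm{free}}}
\newcommand\Xc{X_{\mathrm{count}}}
\newcommand\Xs{X_{\mathrm{spare}}}
\newcommand\yi{y_{\mathrm{in}}}
\newcommand\yw{y_{\mathrm{wt}}}
\newcommand\yo{y_{\mathrm{one}}}

\title{One Quadratic Field for Every Runge--Kutta Step and the Flow:\\
Universal Polynomial Dynamics without a Scale}
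\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bournez recently compiled each halting Turing machine into one polynomial vector field that computes correctly under every Euler mesh in $(0,1]$ and along its flow. That field has high degree, and it must be given a precision scale exceeding the space of the computation. We remove the scale. For every machine, halting or not, we construct a parameter-free rational field of degree two that follows the whole run inside a fixed box, under every Runge--Kutta method with coefficients below a prescribed bound, every mesh and the flow. The field adapts its precision to the space $S$ used so far and corrects its own errors, so that it tolerates disturbances of order $16^{-S}$ on all coordinates for an unlimited time. Simulating $T$ transitions on an $n$-bit input costs trajectory length $O(T+n)$, in place of $O(S(T+n))$, and physical time $O(S(T+n))$. We also prove that physical time cannot be made linear: no polynomial field, under any encoding, copies its input in linear time for all Euler meshes.
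\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A polynomial vector field $F$ determines a differential equation $\dot z=F(z)$, a map $z\mapsto z+F(z)$ and, between the two, the Euler schemes
\[
 z_{k+1}=z_k+\eta_kF(z_k),\qquad 0<\eta_k\le1.
\]
These systems need not resemble one another. For $F(z)=3z(1-z)$, every positive solution of the differential equation tends to $1$, whereas the unit-step map is conjugate to the chaotic map $u\mapsto4u(1-u)$. Bournez~\cite[Theorem~1]{Bou} showed that they can nevertheless be made to agree on a computation. For each machine that halts on all inputs, he constructs a field whose Euler schemes and flow pass through the same sequence of configurations.

His field has a frozen parameter, the scale $2^{-s}$. If the machine makes $T$ transitions in space $H$ on an $n$-bit input, the user must supply $s\ge C(1+n+H+\log T)$. Physical time and trajectory length are then $O(s(T+s))$. The paper asks whether the scale can be generated from the input and whether the length per transition can be independent of $s$. It also leaves open the extension to Runge--Kutta methods.

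We treat these three questions with one construction. It has degree two, the least possible, and it also applies to machines that run forever in unbounded space.

\para{Why removing the scale requires a construction}
A polynomial gate is never exactly closed. A register that should be at rest therefore leaks, and the scale is what bounds the leak. With a fixed scale, both the usable memory and the usable duration are finite. Once the scale is itself a register, it leaks too, and it sets the pace of the very instructions that modify it. Lowering the degree is a separate difficulty. The usual reduction to degree two adds a variable for each monomial~\cite{CPSW}, and it relies on identities such as $w=v^2$ that an Euler step destroys.

\para{A realization theorem without a scale}
We use machines with finitely many stacks, which simulate multitape Turing machines with constant overhead. An \emph{execution} of a field is a disturbed flow, or a disturbed Runge--Kutta scheme with steps in $(0,1]$ and coefficient sums bounded by $\beta$. The method may be explicit or implicit, and it may change at each step. Configurations are read at \emph{sections}, the times at which a linear form $\chi$ rises from $-1/2$ to $1/2$. Section~\ref{sec:model} gives the definitions.

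The input $x$ enters as the point $(x/N,1/N)$, for any integer $N>x$. The choice $N=x+1$ involves nothing but the input. The choice $N=2^s$ gives the data used in~\cite{Bou}.

\begin{theorem}[A quadratic realization without a scale]\label{thm:main}
Fix a deterministic stack machine $M$ and $\beta\ge1$. There are a field $F$ of degree two on $\R^m$, with $m=O(|M|)$, a polynomial map $\zin:\R^2\to\R^m$ and a linear form $\chi$, all with rational coefficients, and constants $c,C>0$ with the following property.

Let $0\le x<N$ be integers, and let $s$ be the bit length of $N$. Let $\mathcal C_0,\mathcal C_1,\ldots$ be the run of $M$ on $x$, and let $S_j$ be the maximum of $s$ and of the total stack heights of $\mathcal C_0,\ldots,\mathcal C_j$. Consider any execution that starts within $c\,16^{-s}$ of $\zin(x/N,1/N)$ and whose disturbance is at most $c\,16^{-S_j}$ whenever $j$ sections have occurred. Then:
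\begin{enumerate}
\item It stays in $[-2,2]^m$ and has infinitely many sections $t_0<t_1<\cdots$.
\item Throughout $[t_j,t_j+1]$, it displays $\mathcal C_j$ with accuracy $2^{-S_j/4}$.
\item Its length up to $t_j$ is at most $C(s+j)$, and $t_j\le C(s^2+S_0+\cdots+S_j)$.
\item If $\mathcal C_T$ is halting, its output is within $1/4$ of the answer at all times $t\ge t_T$.
\end{enumerate}
\end{theorem}
\begin{sketch}
A Lotka--Volterra network executes affine register instructions. A register $h$ sets the floor $h^2$ of the network. Each instruction then has error $h^{3/2}$, duration $O(\log(1/h))$ and length $O(1)$. The program divides $h$ by four whenever it needs a new cell, and it periodically rewrites its stacks and $h$ from scratch. The proof occupies Sections~\ref{sec:compiler} and~\ref{sec:program}.
\end{sketch}

The bound on disturbances does not depend on elapsed time. A run in bounded space therefore tolerates a fixed level of noise forever. At unit Euler step, rounding to $4S_j+O(1)$ fractional bits is an admissible disturbance.

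\para{The cost in physical time}
The length is linear, but the time keeps a factor $S_j$. Some loss is forced by the requirement that all meshes agree. Theorem~\ref{thm:lower} shows that a word printed in linear time under all Euler meshes must contain long repetitions, whatever the field and the initial state. Proposition~\ref{prop:hold} shows that the full factor $S_j$ is necessary for any field that holds its stack codes to exponential accuracy.

\para{Contributions}
\begin{itemize}
\item Theorem~\ref{thm:main} strengthens the realization theorem of~\cite{Bou} as listed in Table~\ref{tab:compare}. Its interface, Theorem~\ref{thm:compile}, compiles any affine register program that controls its own precision.
\item Corollary~\ref{cor:classes} characterizes $\mathrm P$ and the deterministic space classes without a scale threshold. It also gives one quadratic map with bounded orbits and an undecidable threshold problem.
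\item Theorem~\ref{thm:lower} excludes linear physical time. Proposition~\ref{prop:sharp} shows that the degree, the exponential form of the noise bound and the normalization of the input cannot be improved.
\end{itemize}

\para{The three estimates behind the realization}
First, the error of a Runge--Kutta step in each coordinate is small \emph{relative to the natural speed of that coordinate}, even when this speed is exponentially small. All executions thus satisfy the same differential inequalities. Second, an instruction spends almost all its time in regimes governed by autonomous scalar equations, whose solutions have bounded variation. This gives the length. Third, stack operations preserve relative errors, as in~\cite{Bou}, while rewriting a stack erases them.

\para{Comparison with prior realizations}
To our knowledge, \cite{Bou} is the only earlier result in which one field computes under all Euler meshes and the flow. Other constructions treat a single map or a single flow, and we discuss them in Section~\ref{sec:related}.

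\begin{table}[ht]
\centering\small
\begin{tabularx}{\linewidth}{@{}lXX@{}}
\toprule
 & Bournez~\cite{Bou} & Theorem~\ref{thm:main}, with $N=x+1$\\
\midrule
Machines & halting on all inputs & arbitrary\\
Supplied scale & $s\ge C(1+n+H+\log T)$ & none\\
Degree & bounded by $\max\{27,K+1,g+2\}$ & $2$\\
Integrators & Euler, flow & Runge--Kutta, flow\\
Exact data & input, scale, initial state & none\\
Disturbance & $2^{-2Ks}$ & $c\,2^{-4S_j}$\\
Length & $O(s(T+s))$ & $O(T+n)$\\
Physical time & $O(s(T+s))$ & $O(n^2+S_0+\cdots+S_T)$\\
\bottomrule
\end{tabularx}
\caption{The two realizations. In the middle column, $K\ge256$ and $g$ is the number of tests.}
\label{tab:compare}
\end{table}

\para{Scope and implementation cost}
In the worst case, our physical time has the same order as that of~\cite{Bou} at its best scale. Our sections are not evenly spaced, since the simulation pauses to rewrite its stacks. The constants are large, and we make no claim of practical efficiency.

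\para{Organization}
Section~\ref{sec:model} defines the model and states the remaining results. Section~\ref{sec:architecture} presents the compiler interface, and Section~\ref{sec:related} reviews earlier work. Sections~\ref{sec:compiler} and~\ref{sec:program} prove Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:discussion} lists open questions.

\section{Model and main results}\label{sec:model}

\subsection{Preliminaries: machines and executions}
Norms and distances are taken in the sup norm, and $\B=[-2,2]^m$. The length of a path is $\int\|\dot z\|$.

A \emph{stack machine} has states $0,\ldots,Q$ and stacks $X_1,\ldots,X_k$ over the digits $\{1,3\}$. A transition inspects the state and the top of every stack, pushes or pops at most one digit in total, and changes the state. States $0$ and $Q$ reject and accept, and in these states the configuration repeats forever. Initially $X_1$ holds the bits of $x$, written with the digits $1$ and $3$, the least significant on top and without leading zeros. The other stacks are empty. We write $|M|$ for the size of the transition table.

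A stack word $W=d_1\cdots d_H$, with $d_1$ on top, has the code $\langle W\rangle=\sum_id_i4^{-i}$ of~\cite{SS}. The code is $0$ for the empty word. It lies in $[1/4,1/2)$ if $d_1=1$, and in $[3/4,1)$ if $d_1=3$. The field has one coordinate for each stack and an output coordinate $o$. A point \emph{displays} a configuration with state $i$, with accuracy $\theta\le1$, if
\[
 |o-i/Q|\le\frac{\theta}{16Q}
 \qquad\text{and}\qquad
 |X-\langle W\rangle|\le\frac{\theta}{16}\,4^{-|W|}
\]
for each stack $X$ with content $W$. Distinct words whose longest common prefix has length $l$ have codes at least $4^{-l-1}$ apart. Hence a point displays at most one configuration.

\begin{definition}[Execution]\label{def:execution}
Fix $\beta\ge1$. A \emph{step} of size $\eta\in(0,1]$ from $z$ to $z^+$ consists of finitely many stages $Z^l$, within distance $1$ of $z$, and vectors $\xi^l$ such that
\[
 Z^l_i=z_i+\eta\sum_n a^i_{ln}\bigl(F_i(Z^n)+\xi^n_i\bigr),\qquad
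 z^+_i=z_i+\eta\sum_n b^i_n\bigl(F_i(Z^n)+\xi^n_i\bigr),
\]
where $\sum_nb^i_n=1$, $\sum_n|b^i_n|\le\beta$ and $\sum_n|a^i_{ln}|\le\beta$. Its disturbance is $\max_n\|\xi^n\|$.

A \emph{discrete execution} is a sequence of steps with $\sum_k\eta_k=\infty$, interpolated affinely so that step $k$ lasts $\eta_k$. The coefficients may differ from step to step. A \emph{continuous execution} is an absolutely continuous solution of $\dot z=F(z)+\xi(t)$, with disturbance $\|\xi(t)\|$.
\end{definition}

The value $\beta=1$ already covers forward and backward Euler, the midpoint and trapezoidal rules, and the classical fourth-order method. Since the coefficients may depend on the coordinate $i$, it also covers updating the coordinates in place, one after another. Our fields are slow enough that the stage equations at a point of $\B$ have exactly one solution within distance $1$. The proofs apply to finite initial segments, so an execution can always be continued.

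Put $t_{-1}=0$. The \emph{section} $t_j$ is the first time after $t_{j-1}$ at which $\chi\ge1/2$, given that $\chi\le-1/2$ has held at some time since $t_{j-1}$.

\subsection{Time and space without a scale}
A \emph{scale-free system} consists of a rational polynomial field, a rational polynomial map $\zin$ and an output coordinate. On an input $x$ of bit length $n\ge1$, it starts at $\zin(\frac{x}{x+1},\frac1{x+1})$. All the executions under consideration must stay in one compact box.

\begin{corollary}[Complexity and undecidability]\label{cor:classes}
Let $A\subseteq\mathbb N$, and let $S(n)\ge n$ be space-constructible.
\begin{enumerate}
\item $A\in\mathrm P$ if and only if, for some scale-free system, the output of the unit-step Euler orbit stays within $1/4$ of $\mathbf1_A(x)$ after polynomial time.
\item $A\in\mathrm{DSPACE}(S)$ if and only if, for some scale-free system and some integer $r$, the output of every unit-step Euler execution with disturbance at most $2^{-rS(n)}$ eventually stays within $1/4$ of $\mathbf1_A(x)$.
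\item For some scale-free system and some rational threshold, the set of inputs whose unit-step output ever exceeds the threshold is r.e.-complete.
\end{enumerate}
In each case the field can be taken quadratic and valid for all the executions of Theorem~\ref{thm:main}.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} provides the systems, since $s\le n+1$. For Item~3, take a universal machine and the threshold $1-1/(2Q)$. By Section~\ref{sec:program}, $o$ always stays within $1/(8Q)$ of the interval spanned by the codes of the states visited, and after acceptance it stays within $1/(8Q)$ of $1$. The set is r.e.\ because the iterates are rational.

The converses follow the soundness arguments of~\cite{Bou}. Let $\Lambda_0\ge1$ be a Lipschitz constant of $z\mapsto z+F(z)$ near the box. Rounding to $b$ bits after each of $k$ steps causes an error of at most $(k+1)\Lambda_0^k2^{-b}$, so polynomially many bits suffice for Item~1. For Item~2, rounding to $rS(n)$ bits gives a permitted execution on a set of $2^{O(S(n))}$ states. It enters a cycle, on which the output must be correct. A counter of $O(S(n))$ bits suffices to reach that cycle.
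\end{proof}

\subsection{Limits of common realizations}

\begin{proposition}[Degree, noise and normalization]\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item No affine field satisfies Theorem~\ref{thm:main} for a machine deciding parity.
\item If a field on $\R^m$ displays $2^n$ distinct configurations in $\B$ under all unit-step disturbances of size $\delta$, then $2^n\le(1+4/\delta)^m$.
\item If the field and the initial point depend polynomially on $x\in\mathbb N$ alone, and the unit-step orbits stay in one compact box, then these orbits do not depend on $x$.
\end{enumerate}
\end{proposition}
\begin{proof}
For an affine field and fixed $N$, the unit-step output at any time is a polynomial in $x$ of degree at most $\deg\zin$. It cannot alternate around $1/2$ on $0,\ldots,N-1$ when $N$ is large. For Item~2, round each update to $\delta\mathbb Z^m$ and count the lattice points of $\B$. For Item~3, each iterate is a polynomial in $x$ that is bounded on $\mathbb N$, hence constant.
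\end{proof}

Thus, in a compact box, the scale can be generated from $x$ with a rational initialization but not with a polynomial one.

For the lower bound on time, we allow any way of observing letters with a constant margin. Let $U_1,\ldots,U_k$ be compact sets whose closed $2r$-neighborhoods are disjoint, where $r>0$. For $0\le\theta\le2r$, the \emph{$\theta$-itinerary} of a path lists the indices of the closed $\theta$-neighborhoods that it visits, with consecutive repetitions merged. A path \emph{prints} $W$ if its $0$-itinerary and its $2r$-itinerary both equal $W$. A point \emph{prints $W$ within time $t$} if every undisturbed Euler execution from it has an initial segment of duration at most $t$ that lies in a given compact set $\mathcal K$ and prints $W$. A word is \emph{$e$-power-free} if it has no factor $V^e$ with $V$ nonempty.

\begin{theorem}[No linear physical time]\label{thm:lower}
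Fix a polynomial field with real coefficients, the sets $\mathcal K,U_1,\ldots,U_k$, the margin $r$, a constant $C$ and an integer $e\ge2$. Only finitely many $e$-power-free words $W$ are printed by some point within time $C|W|$.
\end{theorem}
\begin{sketch}
Run the system with random steps. Linear time yields a stationary distribution under which letters keep being printed, and almost every stationary run is recurrent. A small change of step sizes closes such a run into an exact cycle, whose repetition prints a power. The proof is in Section~\ref{sec:lower}.
\end{sketch}

There are square-free words of every length on three letters~\cite{Thue}. Consider a machine that reads such a word from its input and enters one of three states for each letter. It runs in linear time, but no polynomial field reproduces these states in time $O(n)$ for all meshes. This holds for any encoding of the input in a compact set. Bounded frozen parameters do not help, since they are coordinates with zero derivative. In contrast, the field of Theorem~\ref{thm:main} does the task with length $O(n)$ and time $O(n^2)$.

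\begin{proposition}[Leaving an accurately held value]\label{prop:hold}
Fix a polynomial field, a compact set $\mathcal K$ and a polynomial $Y$. There are $c,C>0$ with the following property. If a solution stays in $\mathcal K$ on $[0,t]$, with $t\ge1$, and $|Y-Y^*|\le\epsilon\le1$ on $[0,1]$ for a constant $Y^*$, then $|Y(z(t))-Y^*|\le C\epsilon^{c}e^{Ct}$.
\end{proposition}

Under the accuracy of Item~2 of Theorem~\ref{thm:main}, a transition that changes the top symbol of a stack therefore takes time $\Omega(S_j)$, for large $S_j$.

\section{Proof architecture}\label{sec:architecture}

\subsection{The compiler interface}

\begin{definition}[Register program]
A register program has real registers $y=(y_i)$, one of which is the \emph{precision} $h$. It also has a flag in $\{-1,1\}$ and finitely many instructions, some of them \emph{marked}. An instruction $I$ carries a rational affine form $\ell_I(y)$ and two successors $I^+,I^-$. It is either
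\begin{itemize}
\item an \emph{assignment} $y_i\leftarrow\ell_I(y)$, where $\ell_I$ does not involve the target $y_i$; or
\item a \emph{test}, which sets the flag to the sign of $\ell_I(y)$.
\end{itemize}
Control then passes to $I^+$ or $I^-$ according to the flag.

Given $\rho_0>0$, the instruction is \emph{legal} at $y$ if $\|y\|\le3/2$, $0<h\le\rho_0$ and the following holds. For a test, $h\le|\ell_I(y)|\le1$. For an assignment, $|\ell_I(y)|\le3/2$, and moreover $h/8\le\ell_I(y)\le2h$ if the target is $h$.
\end{definition}

Section~\ref{sec:field} associates with the program a quadratic field $F=\lambda G$ and a form $\chi$. It also defines when a state is \emph{ready} for an instruction, with a given flag.

\begin{theorem}[Compilation at variable precision]\label{thm:compile}
The constants of the field, and constants $\rho_0,C>0$, can be chosen so that the following holds. They depend only on $\beta$, on the numbers of instructions and registers, and on a bound for the coefficients of the program.

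Suppose that an execution has stayed in $\B$ and is now ready for a legal instruction $I$. Let $\rho$ be the current value of $h$, and suppose that the disturbance is at most $\lambda\rho^2/(400\beta)$ from now on. Then:
\begin{enumerate}
\item After time at most $C\log(1/\rho)$ and length at most $C$, the execution is ready for the correct successor, with the correct flag. Every register is then within $\rho^{3/2}$ of its value in the exact result of $I$.
\item Meanwhile the execution stays in $\B$. Every register stays within $\rho^{3/2}$ of the segment joining its old value to its value in the exact result.
\item If $I$ is unmarked, it produces no section. If it is marked, it produces exactly one. In that case the error bound of Item~1 holds from the section until the end of $I$, which comes at least one time unit later.
\end{enumerate}
\end{theorem}

\subsection{Why the precision can move}
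An instruction is a path of five nodes in a competitive network. One node at a time is close to $1$. Its successor grows slowly from the floor $h^2$, while all the other nodes decay quickly to that floor. A single phase, of duration $\Theta(\log(1/h))$, therefore closes every unused gate. The five phases have the following roles.
\begin{center}
\begin{tabular}{ll}
\toprule
$a$ & the gate of the instruction begins to open\\
$b$ & the gate is open, and the target relaxes to $\ell_I(y)$\\
$c$ & the gate closes, and the flag is amplified to $\pm1$\\
$d$ & the flag selects one of two nodes\\
$e^\pm$ & the next instruction is entered\\
\bottomrule
\end{tabular}
\end{center}
The leak during an instruction is much smaller than $h$. The precision can therefore be stored and modified like any other register.

\section{Related work and comparison}\label{sec:related}

\para{Common realizations}
The problem and the observation at sections come from Bournez~\cite{Bou}. We also take from him the use of timers that grow from a small floor, the loading and cubic amplification of a sign, and the telescoping of errors with stack height. Gated relaxation with an intermediate copy goes back to Branicky~\cite{Bra} and is central in~\cite{GCB,BGP}. The new elements here are the self-adjusted precision, the quadratic controller, the relative estimate for general integrators, the bound on variation and the lower bounds. In~\cite{Bou2}, polynomial iteration simulates a flow by means of an externally chosen small step.

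\para{Universality of a single map or flow}
Polynomial flows simulate Turing machines~\cite{GCB}, even on a compact sphere~\cite{CMP}, and polynomial length characterizes $\mathrm P$~\cite{BGP}. These results concern the flow and give no guarantee at a fixed Euler step. Rojas and Yampolsky~\cite{RY} obtain a Turing-complete logistic map with a computable real parameter, where the observer searches for words in the kneading sequence. Bell~\cite{Bell} derives an undecidable orbit problem for a fixed map from Hilbert's tenth problem. We do not present undecidability itself as new. Corollary~\ref{cor:classes} obtains it for a rational quadratic map with bounded orbits and a half-space as target, with the same answer under refinement.

\para{Heteroclinic networks}
Sequential switching in competitive Lotka--Volterra systems was studied by May and Leonard~\cite{ML} and by Afraimovich, Zhigulin and Rabinovich~\cite{AZR}. Passage times that are logarithmic in a perturbation appear in~\cite{SH}. Ashwin and Postlethwaite realize directed graphs as heteroclinic networks~\cite{AP13}, and the finite control of a Turing machine as a network attractor~\cite{AP18}. Our controller belongs to this family. Its floor is a register that the network itself rewrites.

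\para{Time, length and noise}
Chen and Huang~\cite{CH} advocate physical time as the resource for bounded polynomial systems, and they observe that length can be much smaller for convergent ones. Theorems~\ref{thm:main} and~\ref{thm:lower} separate the two measures for mesh-independent simulation. The link between tolerance to noise and space is older~\cite{AB}.

\para{Accessibility and recurrence}
We prove Theorem~\ref{thm:lower} by treating the step size as a control. Combining recurrence with accessibility is a classical device of control theory; see Albertini and Sontag~\cite{AS} for discrete time. Proposition~\ref{prop:hold} uses the ascending chain of Lie derivatives, as in Novikov and Yakovenko~\cite{NY}.

\section{The quadratic compiler}\label{sec:compiler}

\subsection{The field}\label{sec:field}
Each instruction $I$ contributes six nodes, joined by the edges
\[
 a_I\to b_I\to c_I\to d_I\to e_I^{\pm}\to a_{I^\pm}.
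\]
The length of every directed cycle is a multiple of five. The state is $z=(p,y,v,w)$, with one coordinate $p_q$ for each node. The coordinates $p_{b_J}$ are called \emph{gates}. Fix
\[
 \gamma=1/100,\qquad \mu=1/16,\qquad \eps=10^{-5}.
\]
Put $A_{qq}=1$, put $A_{qr}=1-\gamma$ if $r\to q$ is an edge, and put $A_{qr}=3$ otherwise. Let $\psi_q=1\mp v$ if $q=e_J^\pm$, and let $\psi_q=0$ for the other nodes. Define
\begin{align*}
 G_{p_q}&=p_qR_q+h^2,\qquad\text{where } R_q=1-\sum_rA_{qr}p_r-\psi_q,\\
 G_{y_i}&=\sum_{J\text{ assigns }y_i}p_{b_J}\bigl(\ell_J(y)-y_i\bigr),\\
 G_v&=\mu v(1-w)+\sum_{J\text{ a test}}p_{b_J}\bigl(\ell_J(y)-v\bigr),\\
 G_w&=\Lambda(v^2-w).
\end{align*}
The compiled field is $F=\lambda G$, and $\chi=\sum_{J\text{ marked}}(p_{d_J}-p_{b_J})$.

The remaining constants are chosen in this order: a time $T_*$ and a tolerance $\kappa\le\eps/3$, both absolute; a large integer $\Lambda$; a small rational $\lambda$; and a small $\rho_0$. In the estimates below, $C$ and $O(\cdot)$ may depend on $\beta$, $\Lambda$ and the size and coefficient bound of the program, but not on $\lambda$ or $\rho$. Dots denote derivatives in the slow time $\tau=\lambda t$. Differential relations hold almost everywhere.

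A state \emph{enters the node $q$ at level $\rho$} if all $p_r$ are positive, $|p_q-1|\le20\eps$, and $p_r\le\rho^{7/4}$ for every other node, except possibly one predecessor of $q$, for which $p_r\le\eps$. It is \emph{ready for $I$ with flag $\varsigma$} if it enters $a_I$ at level $h$ and
\[
 |v-\varsigma|\le2\kappa,\qquad |v^2-w|\le\kappa.
\]

Now fix an execution as in Theorem~\ref{thm:compile}, with $I$ starting at $\tau=0$. We drop the index $I$ from its nodes and write
\[
 \ell=\ell_I(y),\qquad g=p_{b},\qquad L=\log(1/\rho),\qquad \delta=\rho^2/(400\beta).
\]
Put $g_v=g$ if $I$ is a test, and $g_v=0$ otherwise. We argue up to the first exit from the following conditions.
\begin{quote}
(H) We have $\tau\le2500L$, $z\in\B$, $p>0$ and $\rho/10\le h\le10\rho$. If the target is $h$, then $|\ell|\le10\rho$. Every gate other than $g$ is at most $2\rho^{7/4}$, and so is $g$ once the phase of node $c$ has ended.
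\end{quote}
Section~\ref{sec:completion} checks that no exit occurs before the instruction ends.

\subsection{A common calculus for all executions}

\begin{lemma}[Relative consistency]\label{lem:consistency}
Fix $B\ge1$, and let $\lambda$ be small enough in terms of $B$. Let $z$ be the current point of the execution. Suppose that the weights $\omega_i\in[\delta,B]$ satisfy
\begin{equation}\label{eq:weights}
 |G_i(Z)|\le B\omega_i\ \text{ for all }i,\qquad\text{whenever } |Z_j-z_j|\le\omega_j\ \text{ for all }j.
\end{equation}
Then $|\dot z_i-G_i(z)|\le12\beta^2B^2\lambda\,\omega_i+\beta\delta$.
\end{lemma}
\begin{proof}
For a continuous execution, the error is at most $\delta$. In a discrete execution, $z$ lies on the segment of the current step. Subtracting its expression from the stage equations gives
\begin{equation}\label{eq:stages}
 Z^l_i=z_i+\lambda\sum_n\tilde a^i_{ln}\bigl(G_i(Z^n)+\xi^n_i/\lambda\bigr),
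 \qquad \sum_n|\tilde a^i_{ln}|\le2\beta.
\end{equation}
The stages lie in $[-3,3]^m$. For small $\lambda$, the right side of~\eqref{eq:stages} has Lipschitz constant less than one there, so the system has at most one solution there.

Put $\theta=4\beta B\lambda$, and assume $\theta B\le1$. By~\eqref{eq:weights}, the right side maps the closed set $\{|Z^l_i-z_i|\le\theta\omega_i\text{ for all }l,i\}$ into itself. This set therefore contains a solution, which must be the actual tuple of stages.

A quadratic polynomial $f$ bounded by $M_0$ on $[-1,1]$ satisfies $|f(\theta)-f(0)|\le3\theta M_0$. Restricting $G_i$ to the line through $z$ and $Z^n$ gives $|G_i(Z^n)-G_i(z)|\le3\theta B\omega_i$. Finally, $\dot z_i=\sum_nb^i_n(G_i(Z^n)+\xi^n_i/\lambda)$, where $\sum_nb^i_n=1$ and $\sum_n|b^i_n|\le\beta$.
\end{proof}

\begin{lemma}[Differential inequalities]\label{lem:inclusion}
Under \textup{(H)}, we have $|v^2-w|\le\kappa$ and
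\begin{align}
 \dot p_q&=p_q(R_q+\epsilon_q)+f_q,
   &&|\epsilon_q|\le\kappa,\quad \rho^2/200\le f_q\le200\rho^2,\label{eq:p}\\
 \dot y_i&=\theta g(\ell-y_i)+O(\rho^{7/4})&&\text{for the target},\label{eq:target}\\
 \dot y_i&=O(\rho^{7/4})&&\text{for the other registers},\label{eq:rest}\\
 \dot v&=\mu v(1-v^2+\epsilon_v)+\theta g_v(\ell-v)+O(\rho^{7/4}),&&|\epsilon_v|\le2\kappa.\label{eq:v}
\end{align}
Here $\epsilon_q$, $\epsilon_v$, $f_q$ and $\theta\in[1/2,2]$ are measurable functions of time. Moreover,
\begin{equation}\label{eq:global}
 \|\dot z-G(z)\|\le C\lambda\|G(z)\|+C\rho^2.
\end{equation}
\end{lemma}
\begin{proof}
Take the weights
\[
 \omega_{p_q}=p_q+\rho^2,\qquad \omega_v=|v|+g_v|\ell-v|+\rho^{7/4},\qquad \omega_w=1,
\]
with $\omega_{y_i}=g|\ell-y_i|+\rho^{7/4}$ for the target and $\omega_{y_i}=\rho^{7/4}$ for the other registers.

In the box of~\eqref{eq:weights}, all coordinates are bounded. We have $|Z_{p_q}|\le2\omega_{p_q}$, and $Z_h=O(\rho)$ whether or not $h$ is the target. Hence $G_{p_q}(Z)=O(\omega_{p_q})$. The gates other than $g$ are $O(\rho^{7/4})$, which settles the registers at rest. The form $\ell$ involves only such registers, so it varies by $O(\rho^{7/4})$. The active term for the target is thus at most
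\[
 (2g+\rho^2)\bigl(|\ell-y_i|+\omega_{y_i}+O(\rho^{7/4})\bigr)=O(\omega_{y_i}).
\]
The same bound applies to the active term for $v$, and $|Z_v|\le2\omega_v$. Finally, $G_w(Z)=O(1)$. So~\eqref{eq:weights} holds with a constant $B$ independent of $\lambda$ and $\rho$.

The error in $\dot p_q$ is then at most $C\lambda(p_q+\rho^2)+\rho^2/400$. Since $\rho^2/100\le h^2\le100\rho^2$, this gives~\eqref{eq:p} for small $\lambda$. Distributing the errors among the terms of the weights gives~\eqref{eq:target} and~\eqref{eq:rest} in the same way. It also gives~\eqref{eq:v}, with $w$ in place of $v^2$ and $|\epsilon_v|\le\kappa$.

For small $\lambda$ and $\rho$, the errors in $\dot v$ and $\dot w$ are at most one. The polynomial $G_v$ does not involve $\Lambda$, so $|\dot v|\le C_0$ with $C_0$ independent of $\Lambda$. Thus $\zeta=v^2-w$ satisfies $|\dot\zeta+\Lambda\zeta|\le4C_0+1$. We choose $\Lambda\ge(4C_0+2)/\kappa$. Then $|\zeta|\le\kappa$ is preserved, and~\eqref{eq:v} follows.

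For~\eqref{eq:global}, apply Lemma~\ref{lem:consistency} with all weights equal to $\|G(z)\|+\delta$. Condition~\eqref{eq:weights} holds because $G$ is Lipschitz on bounded sets.
\end{proof}

By~\eqref{eq:rest}, the registers at rest and the form $\ell$ move by $O(\rho^{7/4}L)$ in total. In particular, $|\ell|\le1+2\kappa$ during a test. For $v\ge1+2\kappa$, the first term of~\eqref{eq:v} is at most $-2\mu\kappa$ and the second is nonpositive. The case $v\le-1-2\kappa$ is symmetric. Hence
\begin{equation}\label{eq:vbound}
 |v|\le1+2\kappa,\qquad\text{and so}\qquad \psi_q\ge-2\kappa\ \text{ for all }q.
\end{equation}

\subsection{The controller}

\begin{lemma}[One phase]\label{lem:phase}
Suppose that the execution enters a node $q$ of $I$ at level $\rho$. If $q$ is $d$ or $e^\varsigma$, assume that $|v-\varsigma|\le2\kappa$ during the phase. Let $q_+$ be the successor of $q$, taken to be $e^\varsigma$ when $q=d$. The phase consists of two parts.
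\begin{enumerate}
\item A \emph{dwell}, of duration between $80L$ and $400L$. During it, $|p_q-1|\le20\eps$, $p_{q_+}\le\eps$ and $\dot p_{q_+}\ge\gamma p_{q_+}/2$. With time counted from the entry, every other node satisfies
\begin{equation}\label{eq:decay}
 p_r(\tau)\le p_r(0)e^{-\tau}+200\rho^2(1-e^{-\tau}).
\end{equation}
\item A \emph{handover}, of duration $T_*$. During it, $p_q,p_{q_+}<2$ and all the other nodes are $O(\rho^2)$. At its end, $|p_{q_+}-1|\le\eps$ and $p_q\le\eps$, so the execution enters $q_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $u=p_q$ and $u_+=p_{q_+}$. The graph has no cycle of length two, so $u_+(0)\le\rho^{7/4}$. The dwell ends when $u_+$ first equals $\eps$.

\emph{The dwell.} Suppose $u\ge1-30\eps$. If $r\ne q$ is not a successor of $q$, then $R_r+\epsilon_r\le1-3u+3\kappa\le-1$ by~\eqref{eq:vbound}. If $q=d$ and $r=e^{-\varsigma}$, then $\psi_r\ge2-2\kappa$, and again $R_r+\epsilon_r\le-1$. This gives~\eqref{eq:decay}, so the other nodes sum to at most $2\eps$. Since $|\psi_q|,|\psi_{q_+}|\le2\kappa$, we get
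\[
 |R_q+\epsilon_q-(1-u)|\le3\eps+6\eps+3\kappa\le10\eps.
\]
By~\eqref{eq:p}, $u$ cannot leave $[1-20\eps,1+20\eps]$, which justifies the supposition. Similarly,
\[
 |R_{q_+}+\epsilon_{q_+}-\gamma|\le20\eps+\eps+6\eps+3\kappa<\gamma/2.
\]
Hence $(u_++\rho^2)/200\le\dot u_+\le u_+/50+200\rho^2$. For small $\rho$, integration gives
\[
 \rho^2(e^{\tau/200}-1)\le u_+(\tau)\le2\rho^{7/4}e^{\tau/50}.
\]
The dwell therefore lasts between $80L$ and $400L$. At its end, the other nodes are at most $201\rho^2$.

\emph{The handover.} Consider the planar system
\begin{equation}\label{eq:planar}
 \dot u=u(1-u-3u_+),\qquad \dot u_+=u_+\bigl(1-u_+-(1-\gamma)u\bigr),
\end{equation}
started on the segment $|u-1|\le20\eps$, $u_+=\eps$. The sum $\Sigma=u+u_+$ satisfies
\[
 \dot\Sigma=\Sigma(1-\Sigma)-(2-\gamma)uu_+,\qquad 0\le uu_+\le\Sigma^2/4,
\]
so it stays in $[2/3,3/2]$. Also,
\[
 \frac{d}{d\tau}\log\frac{u_+}{u}=\gamma u+2u_+\ge\frac{2\gamma}3.
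\]
Thus $u\to0$ and then $\Sigma\to1$, uniformly over the segment. Choose $T_*$ so that all these solutions are within $\eps/2$ of $(0,1)$ at time $T_*$.

In the actual execution, every other node satisfies $\dot p_r\le2p_r+200\rho^2$. It therefore remains $O(\rho^2)$ for a time $T_*$. For small $\rho$, the pair $(u,u_+)$ then solves~\eqref{eq:planar} up to an additive error $7\kappa$. By Gr\"onwall's inequality, we can choose $\kappa$ so that it stays within $\eps/2$ of the planar solution up to time $T_*$.
\end{proof}

The phases $a$, $b$ and $c$ need no assumption on $v$. The next lemma supplies the assumption for the last two phases.

\subsection{Assignments and tests}

\begin{lemma}[Effect of an instruction]\label{lem:effect}
Every register stays within $\rho^{3/2}$ of the segment joining its old value to its exact result. From the end of phase $b$ on, it is within $\rho^{3/2}$ of that result. From the end of phase $c$ on, $|v-\varsigma|\le2\kappa$, where $\varsigma$ is the flag after the exact execution of $I$.
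\end{lemma}
\begin{proof}
We have already bounded the registers at rest. For the target, put $\alpha(\tau)=\exp(-\int_0^\tau\theta g)$. Variation of constants in~\eqref{eq:target} gives
\begin{equation}\label{eq:alpha}
 y_i(\tau)=\alpha(\tau)y_i(0)+(1-\alpha(\tau))\ell(0)+O(\rho^{7/4}L).
\end{equation}
During the dwell of $b$ we have $\theta g\ge2/5$. Afterwards, $\alpha\le\rho^{32}$. This proves the claims on registers.

For $1/2\le v\le1-2\kappa$, we have $1-v^2+\epsilon_v\ge\kappa$. Whenever $g_v=O(\rho^{7/4})$, equation~\eqref{eq:v} therefore gives
\begin{equation}\label{eq:restore}
 \dot v\ge\mu\kappa/4\qquad\text{for }1/2\le v\le1-2\kappa,
\end{equation}
and symmetrically for negative $v$. Together with~\eqref{eq:vbound}, this shows that an assignment preserves the flag.

Consider now a test, and assume by symmetry that $\ell(0)\ge\rho$. Then $\ell\ge\rho/2$ throughout. If $v\le\rho/4$, then $\rho/2-v$ is at least $|v|$ and at least $\rho/4$. During the dwell of $b$, we thus have, for such $v$,
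\[
 \dot v\ge\tfrac25(\rho/2-v)-\tfrac18|v|-O(\rho^{7/4})\ge\tfrac14(\rho/2-v).
\]
So $v\ge\rho/4$ after a time $5L$ in this dwell. The inequality then persists whatever the value of $g$. Indeed, near $v=\rho/4$ the first term of~\eqref{eq:v} is at least $\mu\rho/8$, and the second is nonnegative.

After a time $2L$ in the dwell of $c$, we have $g\le\rho^{7/4}$ by~\eqref{eq:decay}. From then on $g=O(\rho^{7/4})$, by Lemma~\ref{lem:phase} and (H). On $[\rho/4,1/2]$ we now have $\dot v\ge v/32$, so $v$ reaches $1/2$ within a time $32L+O(1)$. By~\eqref{eq:restore}, it reaches $1-2\kappa$ in bounded additional time and does not fall below that value again. The total is less than $80L$, so all this happens during the dwell of $c$.
\end{proof}

\subsection{Bounded length per instruction}

\begin{lemma}[Variation of a scalar equation]\label{lem:scalar}
Let $u$ be Lipschitz on a compact interval, with values in $[-2,2]$. If $\dot u=\Phi(u)+\phi(\tau)$ for a polynomial $\Phi$, then $\int|\Phi(u)|\le4+\int|\phi|$.
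\end{lemma}
\begin{proof}
The function $\Psi(u)=\int_0^u\operatorname{sign}\Phi$ is $1$-Lipschitz. We have $\frac d{d\tau}\Psi(u)\ge|\Phi(u)|-|\phi|$ almost everywhere. Where $\Phi(u)\ne0$ this is the chain rule, and elsewhere $|\dot u|=|\phi|$. Now integrate.
\end{proof}

\begin{lemma}[Length]\label{lem:length}
The length of the execution during one instruction is $O(1)$.
\end{lemma}
\begin{proof}
Integrating over the whole instruction, put $\mathcal V=\int\|G(z)\|$ and $\mathcal E=1+\int\|\dot z-G(z)\|$. By~\eqref{eq:global}, $\mathcal E\le2+C\lambda\mathcal V$. We prove that $\mathcal V=O(\mathcal E)$. For small $\lambda$, both quantities are then bounded, and so is the length.

The five handovers contribute $O(1)$ to $\mathcal V$. For the target register, \eqref{eq:alpha} gives $|G_{y_i}|\le3g\alpha+O(\rho^{7/4}L)$, and $\int g\alpha\le2$ because $\dot\alpha=-\theta g\alpha$. The other registers have $G_{y_i}=O(\rho^{7/4})$. So the registers contribute $O(1)$.

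Now fix the dwell of a node $q$, and take all integrals over it. Lemma~\ref{lem:phase} gives $\int p_{q_+}\le2\eps/\gamma$. With~\eqref{eq:decay}, we get $\int p_r=O(1)$, and hence $\int|G_{p_r}|=O(1)$, for every $r\ne q$. The node $u=p_q$ satisfies
\[
 \dot u=u(1-u)+O\Bigl(\sum_{r\ne q}p_r+\rho^2+|\psi_q|+\|\dot z-G\|\Bigr).
\]
Since $u\ge1/2$, Lemma~\ref{lem:scalar} yields
\begin{equation}\label{eq:uvar}
 \int\bigl(|1-u|+|G_{p_q}|\bigr)=O\Bigl(\mathcal E+\int|\psi_q|\Bigr).
\end{equation}

It remains to treat $v$ and $w$. Let $\iota=1$ if $q=b$ and $I$ is a test, and let $\iota=0$ otherwise. Then $\int|g_v-\iota|=O(\mathcal E)$. For $\iota=1$ this is~\eqref{eq:uvar} with $\psi_b=0$, and for $\iota=0$ it follows from the bound on $\int p_r$. With $\zeta=v^2-w$ and $\Phi(v)=\mu(v-v^3)+\iota(\ell(0)-v)$, we therefore have
\[
 \dot v=\Phi(v)+\mu v\zeta+\phi,\qquad \int|\phi|=O(\mathcal E).
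\]
Lemma~\ref{lem:scalar} gives $\int|\dot v|\le\frac14\int|\zeta|+O(\mathcal E)$. On the other hand, $\frac d{d\tau}|\zeta|\le-\Lambda|\zeta|+4|\dot v|+\|\dot z-G\|$. Hence
\[
 \Lambda\int|\zeta|\le4\int|\dot v|+O(\mathcal E)\le\int|\zeta|+O(\mathcal E).
\]
As $\Lambda\ge2$, the integrals of $|G_w|=\Lambda|\zeta|$, of $|\Phi(v)|$ and of $|G_v|$ are all $O(\mathcal E)$.

Finally, $\psi_q$ is nonzero only for $q=e^\varsigma$. In that case $\iota=0$ and $v$ is close to $\varsigma$, so $|\psi_q|=O(|\Phi(v)|)$. The right side of~\eqref{eq:uvar} is therefore $O(\mathcal E)$ in every dwell.
\end{proof}

\subsection{Completion of the compiler proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:compile}]
Lemmas~\ref{lem:phase} and~\ref{lem:effect} take the execution through $a,b,c,d,e^\varsigma$ in slow time at most $5(400L+T_*)<2500L$.

The conditions (H) hold strictly along the way. Equation~\eqref{eq:p} keeps $p$ positive. Lemma~\ref{lem:phase} keeps all nodes below $2$ and the gates concerned below $\rho^{7/4}$. Legality and Lemma~\ref{lem:effect} give the bounds on the registers, on $h$ and on $\ell$. The bounds~\eqref{eq:vbound} and $|v^2-w|\le\kappa$ control $v$ and $w$. So there is no first exit.

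At the end, all nodes except $e^\varsigma$ and $a_{I^\varsigma}$ are $O(\rho^2)$. The new value of $h$ is at least $\rho/10$, so these nodes are below $h^{7/4}$. The execution is thus ready for $I^\varsigma$. With Lemma~\ref{lem:length}, this proves Items~1 and~2.

The nodes $b_J$ and $d_J$ with $J\ne I$ stay below $\rho^{7/4}$. Hence $|\chi|<1/2$ if $I$ is unmarked. Suppose that $I$ is marked. Until the handover of $c$ we have $p_d\le\eps$, so $\chi<1/2$, and $\chi\le-1/2$ during the dwell of $b$. From phase $c$ on we have $p_b\le\eps$, so $\chi>-1/2$, and $\chi\ge1/2$ during the dwell of $d$. There is therefore exactly one section, in the handover of $c$. The dwell of $d$ follows it and lasts at least $80L/\lambda\ge1$ in physical time.
\end{proof}

\section{A program that sets its own precision}\label{sec:program}

\subsection{The program}
Besides $X_1,\ldots,X_k$, the program has three auxiliary stacks $\Xf,\Xc,\Xs$. Each stack is stored as its code. The remaining registers are $o$, $h$, a second precision $\tilde h$, three loading registers $\yi,\yw,\yo$, and a temporary register.

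Pushing $d$ is $X\leftarrow(X+d)/4$, and popping $d$ is $X\leftarrow4X-d$. An update that involves its own target is performed in two instructions, through the temporary register. The top of a stack is found by testing $X-1/8$ and $X-5/8$. A \emph{token} is the digit $1$. The state of $M$ is kept in the program counter.

Let $h_0\le1/Q$ be a small positive rational. The initial registers are
\[
 \yi=x/N,\qquad \yw=\yo=1/N,\qquad h=h_0/N^2,
\]
with $o$ equal to the code of the initial state and the others zero. Set $v=w=1$. Set $p_q=1$ at the first node of the program and $p_q=h^2$ at the other nodes. This defines $\zin(x/N,1/N)$.

\para{Loading}
\begin{enumerate}
\item[L1.] Push a token on $\Xc$. While $\frac12(1-2\yw+\yo/2)>0$, double $\yw$ and push a token on $\Xc$.
\item[L2.] While $\Xc$ is nonempty, pop it and test $\frac12(\yi-\yw+\yo/2)$. If this is positive, the next bit is $1$, and we subtract $\yw$ from $\yi$. Otherwise the next bit is $0$. Push the bit on $X_1$, unless it is a leading zero, in which case push a token on $\Xf$. Then halve $\yw$.
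\end{enumerate}
In exact arithmetic, L1 ends with $\yw=2^{s-1}/N$ and $s$ tokens. Then L2 writes $x$ on $X_1$, and the heights of $X_1$ and $\Xf$ add up to $s$.

\para{Rounds}
The program then repeats the following round forever.
\begin{enumerate}
\item[R1.] Set $\Xc$ and the loading registers to $0$, and set $\tilde h\leftarrow h_0$.
\item[R2.] For each $X$ among $X_1,\ldots,X_k,\Xf$, do the following. Set $\Xs\leftarrow0$ and move $X$ onto $\Xs$, digit by digit. Set $X\leftarrow0$ and move the digits back. For each digit moved back, push a token on $\Xc$ and divide $\tilde h$ by $4$.
\item[R3.] Set $h\leftarrow\tilde h$.
\item[R4.] While $\Xc$ is nonempty, pop it, assign to $o$ the code $i/Q$ of the current state, and perform one transition of $M$. After a pop of $M$, push a token on $\Xf$. Before a push of $M$, pop $\Xf$ if it is nonempty, and divide $h$ by $4$ otherwise.
\end{enumerate}
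The assignments to $o$ are the marked instructions. The program has $O(|M|)$ instructions, and its coefficients are at most $4$ in absolute value. The constants $\lambda$ and $\rho_0$ of Theorem~\ref{thm:compile} therefore do not depend on $h_0$, which we choose after them.

Let $\sigma$ be $s$ plus the number of divisions of $h$ begun so far. The following properties of the exact run are immediate.
\begin{itemize}
\item At the start of a round, the stacks $X_1,\ldots,X_k,\Xf$ have total height $\sigma$. No stack is ever higher than $\sigma$, and $h_04^{-\sigma}\le h\le4h_04^{-\sigma}$.
\item At the marked instruction number $j$, counted from zero, the stacks and $o$ hold $\mathcal C_j$, and $\sigma=S_j$.
\item A round that starts with $\sigma=\sigma_0$ has $O(\sigma_0)$ instructions. It performs $\sigma_0$ transitions and ends with $\sigma\le2\sigma_0$.
\end{itemize}

\subsection{Errors do not accumulate}
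We give each register a \emph{weight}, determined by the exact run. A stack of height $H$ has weight $4^{-H}$. The weight of $h$ is its exact value, and so is that of $\tilde h$ once it has been assigned. The weight of $o$ is $1/Q$. The temporary register has the weight of the value it carries, and any other register has weight $1$. All weights are at least $h_04^{-\sigma}$. The \emph{relative error} of a register is its distance from its exact value, divided by its weight.

\begin{lemma}[Error correction]\label{lem:errors}
Let $h_0$ be small enough. Perturb the initial registers by at most $h_0^216^{-s}$. After each instruction, perturb every register by at most $\rho^{3/2}$, where $\rho$ is the value of $h$ when the instruction begins. Then the program executes the same instructions as in the exact run, and all of them are legal. All relative errors are at most $1/16$. At the marked instruction number $j$, those of $X_1,\ldots,X_k$ and $o$ are at most $2^{-S_j/4}/16$.
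\end{lemma}
\begin{proof}
We use induction on the instructions. As long as the claims hold, $\rho\le5h_04^{-\sigma}$.

Consider first the loading values. Each of the $O(s)$ loading instructions adds an error $O(h_0^{3/2}N^{-3})$, and the initial perturbation is no larger. Doubling amplifies errors by at most $2^s\le2N$, and $\yw$ is subtracted from $\yi$ at most $s$ times. The errors are thus $O(h_0^{3/2}s^2/N^2)$, which is at most $1/(16N)$ for small $h_0$. This bound holds until the loading values are overwritten, a bounded number of instructions into the first round. The two loading tests have exact values in $[-1/2,3/4]$ that are odd multiples of $1/(4N)$. Their perturbed values therefore have the right sign, and a modulus between $1/(8N)\ge h$ and $1$.

Every other assignment either writes a constant or has the form $y\leftarrow\alpha y'+\alpha'$, where the new weight of $y$ is $\alpha$ times the weight of $y'$. In the first case it erases the relative error of $y$. In the second case $y$ inherits the relative error of $y'$. In addition, each instruction increases each relative error by at most
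\[
 \frac{(5h_04^{-\sigma})^{3/2}}{h_04^{-\sigma}}\le12\,h_0^{1/2}2^{-\sigma}.
\]
For small $h_0$, the total increase over a round that starts with $\sigma_0$ is therefore
\begin{equation}\label{eq:round}
 O\bigl(h_0^{1/2}\sigma_02^{-\sigma_0}\bigr)\le2^{-\sigma_0/2}/32.
\end{equation}
The same bound holds, with $\sigma_0=s$, for the loading together with the initial perturbation.

Regard the loading as a round, and the initial values as constants written in it. Every value then descends, through a chain of assignments, from a constant written in the current round or the previous one. For the stacks, this is ensured by R1 and R2. For $h$, it is ensured by R1 and R3. The register $o$ and the temporary register are overwritten in every round. By~\eqref{eq:round}, all relative errors are at most $1/16$.

The stack tests have exact modulus at least $1/8$, so their perturbed values have the right sign and a modulus in $[1/16,1]$. The exact values of all registers and assigned forms lie in $[0,1]$. An exact assignment to $h$ multiplies it by a factor in $[1/4,1]$, so a perturbed one multiplies it by a factor in $[1/8,2]$. If $5h_0\le\min(\rho_0,1/16)$, the next instruction is therefore legal.

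At a marked instruction, the stacks $X_i$ and the register $o$ descend from constants written in the current round. Since $S_j\le2\sigma_0$, the last claim follows from~\eqref{eq:round}.
\end{proof}

\subsection{Completion of the realization proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compile the program, and put $c=\min\{\lambda h_0^2/(500\beta),\,\kappa/10\}$. Since $h_0^2N^{-4}>h_0^216^{-s}$, the perturbed initial state has $p>0$. For small $h_0$, it is ready for the first instruction.

Suppose that an instruction begins after $j$ sections. Then $\sigma\le S_j$, and Lemma~\ref{lem:errors} gives $\rho\ge\frac{15}{16}h_04^{-S_j}$. As $S_j$ is nondecreasing, all later disturbances are at most $c\,16^{-S_j}\le\lambda\rho^2/(400\beta)$. By induction, Theorem~\ref{thm:compile} applies to every instruction, and the registers form a perturbed run as in Lemma~\ref{lem:errors}. This proves Items~1 and~2.

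An instruction has length $O(1)$ and duration $O(\sigma)$. The loading and the first execution of R1--R3 take $O(s)$ instructions and time $O(s^2)$. A later execution of R1--R3 takes $O(\sigma)$ instructions and time $O(\sigma^2)$. We charge it to the previous round, which performed at least $\sigma/2$ transitions, each with $S_i\ge\sigma/2$. A transition itself takes $O(1)$ instructions. Summing gives Item~3.

Between instructions, $o$ is within $1/(16Q)$ of the last code assigned to it. During an instruction, it stays within $\rho^{3/2}\le1/(16Q)$ of the segment from its old value to the exact result. After halting, every code assigned to $o$ is the answer. Together with Item~3 of Theorem~\ref{thm:compile}, this proves Item~4.
\end{proof}

\section{Lower bounds on physical time}\label{sec:lower}

\subsection{Closing a recurrent Euler execution}
Let $F$ be any polynomial field on $\R^m$. For $\eta\in\R^j$, write $P_j(z,\eta)$ for the point reached from $z$ by Euler steps of sizes $\eta_1,\ldots,\eta_j$.

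We use the following standard facts on real algebraic sets~\cite[Sections~2.8 and~3.3]{BCR}. The Zariski closure of the image of a polynomial map on $\R^j$ is irreducible, and its dimension is the generic rank of the map. A proper algebraic subset of an irreducible set has smaller dimension. Outside a proper algebraic subset, an irreducible set of dimension $d$ is locally a smooth manifold of dimension $d$.

\begin{lemma}[Closing lemma]\label{lem:closing}
Fix $z\in\R^m$. For almost every $\eta\in\R^m$, the following holds. If $z'$ is reachable from $z$ by Euler steps and is close enough to $z$, then $P_m(z',\eta')=P_m(z,\eta)$ for some $\eta'$. Moreover, $\eta'\to\eta$ as $z'\to z$.
\end{lemma}
\begin{proof}
Let $V_j$ be the Zariski closure of $P_j(z,\R^j)$. Steps of size zero show that $V_j\subseteq V_{j+1}$. Every Euler step maps $V_j$ into $V_{j+1}$. Consequently, if $V_j=V_{j+1}$, this set is invariant under all steps and the chain is constant from then on. A strict inclusion raises the dimension, so $V=V_m$ is invariant. In particular, it contains every point reachable from $z$.

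Let $d=\dim V$. For $\eta$ outside a proper algebraic subset of $\R^m$, the set $V$ is a smooth $d$-manifold near $z^*=P_m(z,\eta)$, and $\partial_\eta P_m(z,\eta)$ has rank $d$. Choose a linear map $\Pi:\R^m\to\R^d$ that is a chart of $V$ near $z^*$. By the implicit function theorem, the equation $\Pi P_m(z',\eta')=\Pi z^*$ has a solution $\eta'$ that tends to $\eta$ as $z'\to z$. If $z'\in V$, then $P_m(z',\eta')$ lies in $V$ and is close to $z^*$. It therefore equals $z^*$.
\end{proof}

\subsection{Linear time forces repetitions}
We need one observation on itineraries. Suppose that a path prints $W$, and that a second path stays within $r$ of it on a subinterval of time. Then the $r$-itinerary of the second path on that subinterval is a factor of $W$. Indeed, the visits of the first path to the $2r$-neighborhoods form $|W|$ successive blocks. Each block contains a visit to the corresponding set $U_a$, since the two itineraries agree. The visits of the second path to the $r$-neighborhoods occur inside these blocks, and they include every block contained in the subinterval.

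\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that, for infinitely many $n$, a point $z^{(n)}$ prints an $e$-power-free word $W_n$ of length $n$ within time $Cn$. Choose $\bar\eta\le1$ so small that a step of size at most $\bar\eta$ from $\mathcal K$ meets at most one of the $2r$-neighborhoods. Such a step adds at most one letter to an itinerary.

\para{A stationary measure}
Run the Euler scheme from $z^{(n)}$ with independent steps, each with the uniform law $\mathsf u$ on $(\bar\eta/2,\bar\eta)$. Let $\nu$ be the first index at which the $0$-itinerary has at least $n/2$ letters. This is a stopping time. We have $z_k\in\mathcal K$ for $k<\nu$, and $n/2\le\nu\le C'n$ with $C'=1+2C/\bar\eta$. The measures
\[
 \pi_n=\frac1n\,\mathbb E\sum_{k<\nu}\delta_{z_k}
\]
on $\mathcal K$ have mass in $[1/2,C']$. Along a subsequence, they converge weakly to a nonzero measure $\pi$.

For a bounded continuous function $f$, the function $\mathsf Pf(z)=\int f(z+\eta F(z))\,d\mathsf u(\eta)$ is bounded and continuous, and
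\[
 \int(\mathsf Pf-f)\,d\pi_n=\frac1n\,\mathbb E\bigl(f(z_\nu)-f(z_0)\bigr)\longrightarrow0.
\]
Hence $\pi$ is stationary for the random Euler scheme.

\para{The stationary scheme keeps printing}
Put $l=\lceil8C'\rceil+1$. Let $\mathcal A$ be the set of tuples $(z,\eta_1,\ldots,\eta_l)$ whose Euler path meets two different sets $U_a$. It is closed.

The first $\lceil n/2\rceil$ letters are reached in distinct steps, all of index less than $\nu$. The gaps between these indices sum to at most $C'n$, so fewer than $n/8$ of them exceed $8C'$. For $n\ge8$, at least $n/4$ indices $k<\nu$ therefore begin a tuple in $\mathcal A$. The steps that follow $z_k$ are independent of $z_k$ and of the event $k<\nu$. Thus $(\pi_n\otimes\mathsf u^l)(\mathcal A)\ge1/4$. Since $\mathcal A$ is closed, also $(\pi\otimes\mathsf u^l)(\mathcal A)\ge1/4$.

\para{No execution from the support prints a power}
Let $z\in\operatorname{supp}\pi$, and consider any path of $j$ Euler steps from $z$, with sizes in $(0,\bar\eta]$. For arbitrarily large $n$, there are points $z'$ arbitrarily close to $z$ that are reached from $z^{(n)}$ before $n/2$ letters have been read. The same $j$ steps from such a point give a path within $r$ of the first one. If $n/2+j<n$, this second path is part of an initial segment that prints $W_n$. By the observation above, the $r$-itinerary of the path from $z$ is a factor of $W_n$. It is therefore $e$-power-free.

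\para{A periodic execution}
Normalize $\pi$, and apply Poincar\'e's recurrence theorem to the stationary sequence of states and steps. With positive probability, two things happen together: a subsequence of $(z_k)$ converges to $z_0$, and infinitely many indices begin a tuple in $\mathcal A$. By Fubini's theorem, this has positive probability for some fixed $z_0\in\operatorname{supp}\pi$. We can thus choose such a run whose first $m$ steps satisfy Lemma~\ref{lem:closing} at $z_0$.

Take a large $k$ with $z_k$ very close to $z_0$. The path from $z_m$ to $z_k$ meets two different sets $U_a$. By the lemma, $m$ further steps with sizes in $(\bar\eta/2,\bar\eta)$ lead from $z_k$ exactly to $z_m$. We have obtained a closed Euler path that meets two different sets $U_a$ and is reachable from $z_0$. Traversing it $e$ times produces an $e$-th power in the $r$-itinerary, which is a contradiction.
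\end{proof}

The fields of Theorem~\ref{thm:main} do print in the sense of this theorem. Take $r=1/16$, and let $U_a\subset\B$ be the set where the node $d$ of the marked instruction for state $a$ is at least $3/4$, while the corresponding nodes for the other observed states are at most $1/8$. By Lemma~\ref{lem:phase}, both itineraries are the sequence of observed states, with repetitions merged.

\subsection{Accurate values are left slowly}

\begin{proof}[Proof of Proposition~\ref{prop:hold}]
Let $Y_i$ be the $i$-th Lie derivative of $Y$ along the field. By the Hilbert basis theorem, $Y_{d+1}$ belongs to the ideal $(Y_1,\ldots,Y_d)$ for some $d\ge1$. The vector $J=(Y_1,\ldots,Y_d)$ therefore satisfies $\|\dot J\|\le C\|J\|$ along solutions in $\mathcal K$.

We may assume $\epsilon>0$. Put $\theta=\epsilon^{1/(d+1)}$. On $[0,\theta]$, the Taylor polynomial of degree $d$ of $Y(z(t))-Y^*$ is bounded by $\epsilon+C\theta^{d+1}=O(\epsilon)$. All norms on the polynomials of degree at most $d$ are equivalent, so $|Y_i(z(0))|\theta^i=O(\epsilon)$. Hence $\|J(0)\|=O(\theta)$. Gr\"onwall's inequality gives $|Y_1(z(t))|\le C\theta e^{Ct}$, and integration finishes the proof.
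\end{proof}

\section{Discussion and open directions}\label{sec:discussion}

Agreement between a map, its refinements and its flow requires neither a high degree nor advance knowledge of the space. Nor does it cost more than a constant factor in length. It does have a cost in physical time.

\para{The exact cost in time}
For copying an $n$-letter word, we have excluded time $O(n)$ and achieved time $O(n^2)$. The upper bound is optimal for fields that hold their stack codes accurately at every transition. For arbitrary encodings the gap remains open, because the proof of Theorem~\ref{thm:lower} passes to a limit and gives no rate. That theorem also concerns the printed trace. It says nothing about fields that only have to produce a final Boolean answer.

\para{Extensions that require additional arguments}
Lemma~\ref{lem:consistency} uses only the stages of the current step, so multistep methods and delayed evaluations are not covered. Proposition~\ref{prop:sharp} rules out an unnormalized integer input only when the state is bounded. Whether such an input can be handled for all meshes when the state may grow is still open. Finally, the controller is of Lotka--Volterra type up to its floor, but the register equations are not. We do not know whether Theorem~\ref{thm:main} holds within the class of Lotka--Volterra or mass-action fields.

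\begin{thebibliography}{99}\small

\bibitem{AZR} V.~S. Afraimovich, V.~P. Zhigulin and M.~I. Rabinovich. On the origin of reproducible sequential activity in neural circuits. \emph{Chaos} 14, 2004.

\bibitem{AS} F. Albertini and E.~D. Sontag. Discrete-time transitivity and accessibility: analytic systems. \emph{SIAM J. Control Optim.} 31, 1993.

\bibitem{AB} E. Asarin and A. Bouajjani. Perturbed Turing machines and hybrid systems. \emph{LICS}, 2001.

\bibitem{AP13} P. Ashwin and C. Postlethwaite. On designing heteroclinic networks from graphs. \emph{Physica D} 265, 2013.

\bibitem{AP18} P. Ashwin and C. Postlethwaite. Sensitive finite-state computations using a distributed network with a noisy network attractor. \emph{IEEE Trans. Neural Netw. Learn. Syst.} 29, 2018.

\bibitem{Bell} J. Bell. An undecidable problem in dynamics. arXiv:2610.22123, 2026.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

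\bibitem{Bou} O. Bournez. One polynomial field for every Euler step and the flow: polynomial dynamics for P and PSPACE. arXiv:2610.40025, 2026.

\bibitem{Bou2} O. Bournez. Primitive recursion without composition: dynamical characterizations, from neural networks to polynomial ODEs. arXiv:2604.24356, 2026.

\bibitem{BGP} O. Bournez, D.~S. Gra\c{c}a and A. Pouly. Polynomial time corresponds to solutions of polynomial ordinary differential equations of polynomial length. \emph{J. ACM} 64, 2017.

\bibitem{Bra} M.~S. Branicky. Universal computation and other capabilities of hybrid and continuous dynamical systems. \emph{Theoret. Comput. Sci.} 138, 1995.

\bibitem{CMP} R. Cardona, E. Miranda and D. Peralta-Salas. Turing universality of the incompressible Euler equations and a conjecture of Moore. arXiv:2104.04356, 2021.

\bibitem{CPSW} D.~C. Carothers, G.~E. Parker, J.~S. Sochacki and P.~G. Warne. Some properties of solutions to polynomial systems of differential equations. \emph{Electron. J. Differential Equations}, 2005.

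\bibitem{CH} H.-L. Chen and X. Huang. Bounded analog complexity. arXiv:2607.12234, 2026.

\bibitem{GCB} D.~S. Gra\c{c}a, M.~L. Campagnolo and J. Buescu. Computability with polynomial differential equations. \emph{Adv. Appl. Math.} 40, 2008.

\bibitem{ML} R.~M. May and W.~J. Leonard. Nonlinear aspects of competition between three species. \emph{SIAM J. Appl. Math.} 29, 1975.

\bibitem{NY} D. Novikov and S. Yakovenko. Trajectories of polynomial vector fields and ascending chains of polynomial ideals. \emph{Ann. Inst. Fourier} 49, 1999.

\bibitem{RY} C. Rojas and M. Yampolsky. The computational capacity of the Logistic family. arXiv:2611.03028, 2026.

\bibitem{SS} H.~T. Siegelmann and E.~D. Sontag. On the computational power of neural nets. \emph{J. Comput. System Sci.} 50, 1995.

\bibitem{SH} E. Stone and P. Holmes. Random perturbations of heteroclinic attractors. \emph{SIAM J. Appl. Math.} 50, 1990.

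\bibitem{Thue} A. Thue. \"Uber unendliche Zeichenreihen. \emph{Norske Vid. Selsk. Skr. Mat.-Nat. Kl.} 7, 1906.

\end{thebibliography}
\end{document}
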